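\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

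\begin{document}

\title[Non-flexible loci of large codimension]{Smooth affine varieties with a non-flexible locus of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14J50, 13N15.\\
\mbox{\hspace{11pt}}{\it Key words}: flexible variety, $\GA$-action, locally nilpotent derivation, torus action, Danielewski surface}

\begin{abstract}
Let $c\geq 2$ and $n\geq 2c+1$. We construct a smooth rational affine variety $X$ of dimension $n$ and a non-empty smooth closed subset $N\subseteq X$ of codimension $c$ such that every $\GA$-action on $X$ fixes $N$ pointwise, while the group generated by these actions is infinitely transitive on $X\setminus N$. Thus there is no $m$ for which flexibility in codimension $m$ forces a smooth affine variety to be flexible, or even homogeneous. This settles the existence problem for which Gaifullin, Pal and Perepechko proposed products of Danielewski surfaces as candidates.
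\end{abstract}

\maketitle

\section*{Introduction}

We prove in this paper that the flexibility of a smooth affine variety can fail along a subset of arbitrarily large codimension, and only there. We first fix the terminology.

Let $X$ be an affine variety over an algebraically closed field $\KK$ of characteristic $0$. The \emph{special automorphism group} $\SAut(X)$ is the subgroup of $\Aut(X)$ generated by all $\GA$-actions on $X$. A point $x\in X$ is \emph{flexible} if the tangent vectors to the $\GA$-orbits through $x$ span $T_xX$, and $X$ is \emph{flexible} if all its smooth points are. The flexible points, if there are any, form an open orbit of $\SAut(X)$. When $\dim X\geq 2$ the action on this orbit is $m$-transitive for every $m$, that is, \emph{infinitely transitive} \cite{AFKKZ}. We say that $X$ is \emph{flexible in codimension $m$} if the set of non-flexible points has codimension greater than $m$.

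Removing a closed subset of codimension at least $2$ from a smooth flexible variety leaves a flexible quasi-affine variety \cite{FKZ}. It is natural to ask whether, conversely, a smooth affine variety that is flexible outside a small enough subset is flexible everywhere. For surfaces the question goes back to Gizatullin's work on quasi-homogeneous surfaces \cite{Giz}. Kovalenko \cite{Kov} found smooth affine surfaces on which the open orbit has a finite non-empty complement. Varieties with an open $\SAut$-orbit whose complement contains a divisor were constructed by Gaifullin \cite{Gai}, see also \cite{Nik,CGS}.

Gaifullin, Pal and Perepechko \cite{GPP} record that Kovalenko's surfaces are the only known non-flexible varieties that are flexible in codimension $1$. They show that a product of $c\geq 2$ Danielewski surfaces $\{x^my=z^2-1\}$ is flexible in codimension $c-1$, and they ask whether it is flexible. They point out that a negative answer would yield smooth non-flexible varieties whose non-flexible locus has codimension at least $c$.

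In Theorem \ref{main} below we show that such varieties exist for every $c\geq 2$, in every dimension $n\geq 2c+1$. We also determine all their $\SAut$-orbits: there is a smooth closed subset of codimension $c$ consisting of fixed points, and its complement is a single orbit. Our varieties are not products, and we do not decide whether the products in \cite{GPP} are flexible. They are, however, built from the same pieces. Along the way we prove that the blow-up of the $c$-th power of $\{x^2y=z^2-1\}$ along the locus left undecided in \cite{GPP} is covered by flexible affine open sets, see Theorem \ref{W}.

The proof has two parts. To find the fixed points we show that all homogeneous locally nilpotent derivations have degree at least $2$ for a suitable grading. Gradings and torus quotients were used in \cite{Gai,Nik,CGS} to obtain invariant divisors. Here Makar-Limanov's passage to an associated graded ring \cite{ML} reduces the problem to derivations of fiber type on a variety with a torus action. These are governed by Liendo's description \cite{Lie}: a toric root derivation over a function field, multiplied by a section of a divisor on the base. To find the open orbit we construct non-homogeneous derivations on principal open sets, using Danielewski's fiber product argument \cite{Dan,Fie}.

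The paper is organized as follows. Section 1 collects the facts we need on $\GA$-actions and on Danielewski varieties. Section 2 defines our varieties and describes their charts. In Section 3 we bound the degrees of their homogeneous derivations, and in Section 4 we prove the flexibility statement for the charts. Section 5 combines these results into the main theorem.

All varieties are irreducible and defined over $\KK$.

\section{Preliminaries}

\subsection{Locally nilpotent derivations}

Let $X=\spec A$ be an affine variety. The $\GA$-actions on $X$ correspond bijectively to the locally nilpotent derivations (LNDs) of $A$. We use the following standard facts, see \cite[Ch.~1]{Fre}.

\begin{lemma}\label{LND}
Let $\partial\neq 0$ be an LND of $A$.
\begin{enumerate}[(i)]
\item If $ab\in\ker\partial\setminus\{0\}$, then $a,b\in\ker\partial$. In particular, $\partial$ kills the units.
\item If $a$ divides $\partial(a)$, then $\partial(a)=0$.
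\item If $A$ is $\ZZ^m$-graded, then the lexicographically highest and lowest homogeneous components of $\partial$ are LNDs.
\item Assign degrees in $\ZZ_{\geq 0}$ to a finite set of generators of $A$, and let $F_d\subseteq A$ be the span of the monomials of degree at most $d$. Let $b$ be the least integer such that $\partial(F_d)\subseteq F_{d+b}$ for all $d$. Then $\partial$ induces a non-zero LND of degree $b$ on $\gr A=\bigoplus_d F_d/F_{d-1}$.
\end{enumerate}
\end{lemma}

The next lemma is a special case of the linearization of line bundles \cite{KKLV}.

\begin{lemma}\label{lift}
Let $X$ be smooth, let $H$ be a torus and let $Z\to X$ be a principal $H$-bundle. Every $\GA$-action on $X$ lifts to a $\GA$-action on $Z$ commuting with $H$.
\end{lemma}
\begin{proof}
It suffices to lift the action $\alpha\colon\GA\times X\to X$ to a line bundle $L$. Let $p$ be the second projection. Since $\operatorname{Pic}(\AF^1\times X)=\operatorname{Pic}X$, there is an isomorphism $p^*L\simeq\alpha^*L$, and we may choose it to be the identity over $\{0\}\times X$. The two sides of the cocycle condition differ by a unit on $\AF^2\times X$ that equals $1$ on $\{0\}\times X$. Such a unit is $1$.
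\end{proof}

\subsection{Orbits of the special automorphism group}

We call two points of $X$ \emph{equivalent in $X$} if they lie in the same $\SAut(X)$-orbit. For $f\in A\setminus\{0\}$ we let $X_f=\{f\neq 0\}$.

\begin{lemma}\label{local}
Every orbit of a $\GA$-action on $X_f$ is an orbit of a $\GA$-action on $X$. In particular, points equivalent in $X_f$ are equivalent in $X$.
\end{lemma}
\begin{proof}
An LND $\partial$ of $A_f$ kills $f$. For $m\gg 0$ the LND $f^m\partial$ preserves $A$, and it has the same orbits on $X_f$ as $\partial$.
\end{proof}

\begin{theorem}[{\cite[Section 1 and Theorem 2.2]{AFKKZ}}]\label{inf}
Let $X$ be an affine variety of dimension at least $2$ on which $\SAut(X)$ has an open orbit $O$. Then $O$ is the set of flexible points of $X$, and $\SAut(X)$ acts on $O$ infinitely transitively.
\end{theorem}

\subsection{Danielewski varieties}\label{dan}

Let $B$ be an affine space and let $f_1,\ldots,f_c$ be non-zero regular functions on $B$. We define
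$$D(f_1,\ldots,f_c)=\{f_iy_i=z_i(z_i-1),\ i=1,\ldots,c\}\subseteq B\times\AF^{2c}\,.$$
The functions $f_i$ and $2z_i-1$ have no common zero on this scheme, so the projection to $B$ is smooth. Its generic fiber is an affine space. Hence $D(f_1,\ldots,f_c)$ is a smooth variety of dimension $\dim B+c$. It carries the commuting LNDs
$$\partial_i=f_i\frac{\partial}{\partial z_i}+(2z_i-1)\frac{\partial}{\partial y_i}\,,\qquad i=1,\ldots,c\,.$$

For $c=1$, the complement of $\{f=0,\ z=1\}$ in $D(f)$ is isomorphic to $B\times\AF^1$, with fiber coordinate $w=z/f=y/(z-1)$. Likewise, the complement of $\{f=0,\ z=0\}$ has fiber coordinate $(z-1)/f=y/z$. In both charts the above LND generates the translations. Therefore $D(f)$ is a $\GA$-torsor over the non-separated scheme $B(f)$ obtained by gluing two copies of $B$ along $\{f\neq0\}$ \cite{Dan,Fie}. It follows that $D(f_1,\ldots,f_c)$ is a $\GA^c$-torsor over $B(f_1)\times_B\cdots\times_B B(f_c)$. This base depends only on the zero sets of the $f_i$.

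\section{A family of smooth affine varieties with a torus action}
\label{constr}

We fix integers $c\geq 2$ and $r_1,\ldots,r_c\geq 2$, and we let $r=r_1+\cdots+r_c$. The index $i$ runs over $1,\ldots,c$. In a pair $(i,j)$, the index $j$ runs over $1,\ldots,r_i$. The polynomials
$$p_j(z)=(z-2j)(z-2j-1),\qquad j\geq 1\,,$$
are pairwise coprime. We let $P=\KK[t,x_i,z_i,u_{ij},y_{ij}]$, a polynomial ring in $2r+2c+1$ variables, and $U_i=u_{i1}\cdots u_{ir_i}$.

\begin{definition}\label{defX}
We let $Z=\spec R$, where
$$R=P\big/\big(u_{ij}^2y_{ij}-p_j(z_i),\ \ tx_i-U_i\big)\,.$$
Let $e_1,\ldots,e_c$ be the standard basis of $\ZZ^c$ and let $\chi=\sum_i(2r_i-1)e_i$. We grade $R$ by a \emph{weight} in $\ZZ^c$ and by a \emph{degree} in $\ZZ$ as follows.
$$\begin{array}{c|ccccc}
 & t & x_i & z_i & u_{ij} & y_{ij}\\ \hline
\wt & \chi & r_ie_i-\chi & 0 & e_i & -2e_i\\
\deg & -1 & 1 & 0 & 0 & 0
\end{array}$$
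The weight defines an action of $H=\GM^c$ on $Z$. We let $A=R^H$ and $X=\spec A$, and we let $N\subseteq X$ be the image of $\{x_1=\cdots=x_c=0\}\subseteq Z$.
\end{definition}

The degree restricts to a $\ZZ$-grading on $A$. We let $Z^\circ\subseteq Z$ be the open set where no $u_{ij}$ vanishes, so that $Z^\circ=\spec\KK[t^{\pm1},u_{ij}^{\pm1},z_i]$. Its quotient by $H$ is
$$X^\circ=\TT\times\AF^c\,,$$
where $\TT$ is the torus whose character lattice $\Lambda$ consists of the Laurent monomials of weight $0$ in $t$ and the $u_{ij}$.

For a tuple $\jj=(j_1,\ldots,j_c)$ with $1\leq j_i\leq r_i$, we let $v_i=\prod_{j\neq j_i}u_{ij}$ and $Z_\jj=\{v_1\cdots v_c\neq0\}\subseteq Z$.

\begin{lemma}\label{smooth}
The scheme $Z$ is a smooth variety of dimension $r+c+1$, and $Z\to X$ is a principal $H$-bundle. The variety $X$ is smooth and rational of dimension $r+1$. The subset $N$ is non-empty, closed and smooth of pure codimension $c$.
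\end{lemma}
\begin{proof}
If $u_{ij}$ vanishes at a point of $Z$, then so does $p_j(z_i)$. For each $i$ this happens for at most one $j$, so the sets $Z_\jj$ cover $Z$. On $Z_\jj$ we eliminate $y_{ij}$ for $j\neq j_i$, as well as $u_{ij_i}=tx_i'$, where $x_i'=x_i/v_i$. After translating $z_i$ by $2j_i$ we obtain
\begin{equation}\label{Zj}
Z_\jj\simeq\GM^{r-c}\times D\big((tx_1')^2,\ldots,(tx_c')^2\big)\,.
\end{equation}
Here the torus has coordinates $u_{ij}$, $j\neq j_i$, and the second factor is taken over $\spec\KK[t,x_1',\ldots,x_c']$. Thus every $Z_\jj$ is a smooth variety of dimension $r+c+1$. All of them contain $Z^\circ$, so $Z$ is irreducible. By \eqref{Zj}, the set $\{x_1=\cdots=x_c=0\}$ is non-empty and smooth of pure codimension $c$. It is also $H$-stable.

For each $i$, the invariants $u_{i1}^2y_{i1}$ and $u_{i2}^2y_{i2}$ generate the unit ideal of $A$. Hence, locally on $X$, the ring $R$ has units of weights $e_1,\ldots,e_c$. This means that $Z\to X$ is a principal $H$-bundle. The assertions on $X$ and $N$ follow, rationality being clear from $X^\circ$.
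\end{proof}

We now describe $X\setminus N$ in terms of the variety
$$W=D(s^2,s^2a_2^2,\ldots,s^2a_c^2)\quad\mbox{over}\quad\spec\KK[s,a_2,\ldots,a_c]\,.$$
Given $\jj$ and $l\in\{1,\ldots,c\}$, we let $X_{\jj,l}\subseteq X$ be the image of $Z_\jj\cap\{x_l\neq0\}$. These open sets contain $X^\circ$ and cover $X\setminus N$. We let $\Lambda_{\jj,l}\subseteq\Lambda$ be the lattice of Laurent monomials of weight $0$ in $x_l=U_l/t$ and the $u_{ij}$ with $j\neq j_i$. We let $\TT_{\jj,l}$ be the torus with this character lattice.

\begin{lemma}\label{charts}
The set $X_{\jj,l}$ is a principal open subset of $X$. There is an isomorphism
$$X_{\jj,l}\simeq\TT_{\jj,l}\times W$$
whose first component is given by the functions in $\Lambda_{\jj,l}$, and under which $X^\circ$ becomes $\{sa_2\cdots a_c\neq0\}$.
\end{lemma}
\begin{proof}
We have
$$-\wt x_l=(r_l-1)e_l+\sum_{i\neq l}(2r_i-1)e_i\,.$$
So there is a monomial $\mu$ of weight $-\wt x_l$ in the $u_{ij}$, $j\neq j_i$, in which all these variables occur. Then $x_l\mu\in A$ and $X_{\jj,l}=\{x_l\mu\neq0\}$.

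Up to renumbering, $l=1$. In \eqref{Zj} we invert $x_1$ and put $s=tx_1'$ and $a_i=x_i'/x_1'$. This identifies $Z_\jj\cap\{x_1\neq 0\}$ with the product of $W$ and the torus with coordinates $x_1$ and $u_{ij}$, $j\neq j_i$. For each $i$ we set one of the coordinates $u_{ij}$, $j\neq j_i$, equal to $1$. This defines a section of the $H$-bundle over $X_{\jj,1}$ and gives the required isomorphism. The last assertion holds since $u_{1j_1}=s$ and $u_{ij_i}=sa_i$ for $i\geq2$.
\end{proof}

\section{Homogeneous locally nilpotent derivations}

In this section we bound from below the degrees of the LNDs of $R$ that commute with $H$. We filter $R$ as in Lemma \ref{LND} $(iv)$, assigning $1$ to $z_i$, $2$ to $y_{ij}$, and $0$ to the other generators. The terms $F_d$ of this filtration are graded subspaces for the weight and for the degree.

\begin{lemma}\label{gr}
The ring $\gr R$ is a domain of dimension $r+c+1$, equal to
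$$\bar R=P\big/\big(u_{ij}^2y_{ij}-z_i^2,\ \ tx_i-U_i\big)\,.$$
\end{lemma}
\begin{proof}
There are $r+c$ equations, so every component of $\bar Z=\spec\bar R$ has dimension at least $r+c+1$. The open subscheme $\{U_1\cdots U_c\neq0\}$ is $\spec\KK[t^{\pm1},u_{ij}^{\pm1},z_i]$, which is integral of this dimension. We claim that its complement has dimension at most $r+c$.

Indeed, for fixed $i$ let $\bar Z_i\subseteq\AF^{2r_i+1}$ be given by the equations $u_{ij}^2y_{ij}=z_i^2$. Its subset $\{U_i\neq0\}$ has dimension $r_i+1$. On its subset $\{U_i=0\}$ we have $z_i=0$ and $u_{ij}y_{ij}=0$ for all $j$, so this subset has dimension $r_i$. The part of $\bar Z$ where $t\neq0$ is $\GM\times\prod_i\bar Z_i$, and the part where $t=0$ is $\AF^c\times\prod_i(\bar Z_i\cap\{U_i=0\})$. The claim follows.

Thus $\bar Z$ is an irreducible and generically reduced complete intersection, and so $\bar R$ is a domain. The Rees algebra $\bigoplus_d F_d\,\epsilon^d\subseteq R[\epsilon]$ is a finitely generated domain of dimension $\dim R+1$, and $\gr R$ is its quotient by the non-unit $\epsilon$. Hence $\dim\gr R=\dim R=\dim\bar R$, and the natural surjection $\bar R\to\gr R$ is an isomorphism.
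\end{proof}

\begin{theorem}\label{degree}
Let $\partial\neq0$ be an LND of $R$ that is homogeneous of weight $0$ and degree $e$. Then $e\geq2$.
\end{theorem}
\begin{proof}
The ring $\bar R$ has a further $\ZZ^c$-grading, which we call the \emph{$z$-degree}. It takes the value $e_i$ on $z_i$, $2e_i$ on $y_{ij}$, and $0$ on the other generators. By Lemma \ref{gr} and Lemma \ref{LND} $(iv)$ and $(iii)$, there is an LND $\delta\neq0$ of $\bar R$ of weight $0$ and degree $e$ that is also homogeneous for the $z$-degree.

We first show that $\delta$ kills $t$ and all the $u_{ij}$. At a point of $\bar Z$ where $u_{ij}=0$ we have $z_i=0$, so the differential of $u_{ij}^2y_{ij}-z_i^2$ vanishes there. Since $\bar Z$ is a complete intersection, the point is singular. The components of $\{u_{ij}=0\}$ have codimension $1$. They are therefore components of the singular locus of $\bar Z$, and so they are stable under the $\GA$-action defined by $\delta$. It follows that $u_{ij}$ has no zero on a general orbit, and hence is constant on it. This gives $\delta(u_{ij})=0$. Now $tx_1=U_1\in\ker\delta$, and so $\delta(t)=0$ by Lemma \ref{LND} $(i)$.

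Let $K=\KK(t,u_{ij})$. By the above, $\delta$ extends to a non-zero $K$-linear LND of the localization $K[z_1,\ldots,z_c]$ of $\bar R$. It is homogeneous for the standard multigrading, say of $z$-degree $m\in\ZZ^c$. If $m$ had no negative entry, then $z_i$ would divide $\delta(z_i)$ for every $i$, and $\delta$ would vanish by Lemma \ref{LND} $(ii)$. So we may fix $i$ with $m_i<0$. Then $\delta(z_l)=0$ for $l\neq i$, and
$$\delta=g\,\frac{\partial}{\partial z_i}\,,\quad\mbox{where } g=\delta(z_i)\neq0\mbox{ does not involve }z_i\,.$$

Finally we use that $\delta$ preserves $\bar R$. Let $L$ be the field generated over $\KK$ by $t$ and by the $u_{lj}$ and $z_l$ with $l\neq i$. We consider the polynomial ring $S=L[u_{i1},\ldots,u_{ir_i}]$. Since $x_l=U_l/t$ and $y_{lj}=z_l^2/u_{lj}^2$ for all $l$, every generator of $\bar R$ other than $y_{i1},\ldots,y_{ir_i}$ lies in $S[z_i]$. These remaining generators have degree $2$ in $z_i$. Hence $S[z_i]$ contains every element of $\bar R$ that is homogeneous of degree $0$ or $1$ in $z_i$. This applies to $g$ and to
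$$\delta(y_{ij})=2z_i\,g/u_{ij}^2,\qquad j=1,\ldots,r_i\,.$$
We conclude that $g$ is a non-zero element of $S$ divisible by $U_i^2$.

Let $\wt_i$ be the $i$-th entry of the weight. The grading $\wt_i+(2r_i-1)\deg$ takes the value $1$ on $u_{i1},\ldots,u_{ir_i}$ and $0$ on the generators of $L$, so it induces the usual grading on $S$. As $g$ has weight $0$ and degree $e$, it is a form of degree $(2r_i-1)e$ in $S$. Thus $(2r_i-1)e\geq2r_i$, and so $e\geq2$.
\end{proof}

\begin{remark}
In the terminology of \cite{Lie}, the first step shows that $\delta$ is of fiber type for the torus action given by the $z$-degree. The other two steps follow the description of such derivations in \cite[Section 2]{Lie}. By the criterion given there, an LND of fiber type requires a big divisor on a facet of the weight cone. Here the poles along $u_{ij}=0$ come only from the $y_{ij}$. So a facet on which $z_i$ does not occur supplies no positivity in the direction of $\PP^{r_i-1}$, and this positivity has to come from the degree $e$.
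\end{remark}

For $d\in\ZZ$ we let $A_{\geq d}$ be the sum of the homogeneous pieces of $A$ of degree at least $d$.

\begin{corollary}\label{fixed}
Every LND $\partial$ of $A$ satisfies $\partial(A_{\geq d})\subseteq A_{\geq d+2}$ for all $d$. Every $\GA$-action on $X$ fixes $N$ pointwise.
\end{corollary}
\begin{proof}
Let $\partial\neq 0$. By Lemmas \ref{smooth} and \ref{lift}, $\partial$ extends to an LND $\tilde\partial$ of $R$ of weight $0$. Its component of lowest degree is an LND of weight $0$. By Theorem \ref{degree}, all components of $\tilde\partial$ have degree at least $2$. This proves the first assertion.

The generators of $R$ have degree at least $-1$, so $\tilde\partial$ maps them to sums of elements of positive degree. Such elements lie in the ideal $(x_1,\ldots,x_c)$. Hence the vector field $\tilde\partial$ vanishes on the preimage of $N$.
\end{proof}

\section{Flexibility of blown-up products of Danielewski surfaces}

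The variety $D(u_1^2,\ldots,u_c^2)$ over $\spec\KK[u_1,\ldots,u_c]$ is isomorphic to the $c$-th power of the Danielewski surface $\{x^2y=z^2-1\}$. It is flat over $\AF^c$, so its blow-up along $\{u_1=\cdots=u_c=0\}$ is the pull-back of the blow-up of the origin. This blow-up is therefore covered by $c$ copies of the variety $W$ of Section \ref{constr}. In this section we prove the following result.

\begin{theorem}\label{W}
For $c\geq2$, the group $\SAut(W)$ acts transitively on $W$.
\end{theorem}

The proof rests on two lemmas. The first lowers an exponent as in Danielewski's argument, but without adding a variable.

\begin{lemma}\label{iso}
The varieties $D(s^2,s^2a^2)$ and $D(s^2,s^2a)$ are isomorphic over $B=\spec\KK[s,a]$.
\end{lemma}
\begin{proof}
Let $b\in\{a,a^2\}$ and $V_b=D(s^2,s^2b)$. With the notation of Section \ref{dan}, we let $\partial=\partial_1-s\partial_2$. We claim that there is $\sigma\in\OO(V_b)$ with $\partial(\sigma)=1$.

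The polynomial $E(z)=3z^2-2z^3$ satisfies
$$E(z)-z=-z(z-1)(2z-1)\quad\mbox{and}\quad E'(z)=-6z(z-1)\,.$$
Hence, for elements $z,\varepsilon$ and an ideal $I$ of any $\KK$-algebra,
\begin{equation}\label{idem}
z(z-1)\in I\ \mbox{ and }\ \varepsilon^2\in I\quad\Longrightarrow\quad E(z+\varepsilon)\equiv z\pmod I\,.
\end{equation}
We let $\zeta=z_2+sbz_1$. Since $\partial(z_1)=s^2$ and $\partial(z_2)=-s^3b$, we have $\partial(\zeta)=0$. By \eqref{idem}, $E(\zeta)\equiv z_2\pmod{s^2b}$. So
$$\eta=\frac{\zeta-E(\zeta)}{sb}$$
is a regular function with $\partial(\eta)=0$ and $\eta\equiv z_1\pmod s$. Using \eqref{idem} again we get $E(\eta)\equiv z_1\pmod{s^2}$. Thus $\sigma=(z_1-E(\eta))/s^2$ is regular and $\partial(\sigma)=1$, as claimed.

The scheme $Y=B(s^2)\times_B B(s^2b)$ is the same for both values of $b$. The variety $V_b$ is a $\GA^2$-torsor over $Y$ for the action given by $(\partial_1,\partial_2)$, and hence also for the one given by $(\partial,\partial_2)$. Its quotient $Q_b$ by the action of $\partial$ is a $\GA$-torsor over $Y$. The function $\sigma$ trivializes the torsor $V_b\to Q_b$. Therefore $V_b\simeq Q_b\times\AF^1$, and $Q_b\simeq\{\sigma=0\}$ is affine. Since $\GA$-torsors over affine schemes are trivial, we obtain isomorphisms over $B$
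$$V_{a^2}\simeq Q_{a^2}\times\AF^1\simeq Q_{a^2}\times_YQ_a\simeq Q_a\times\AF^1\simeq V_a\,.$$
This proves the lemma.
\end{proof}

The second lemma provides orbits that leave the fiber $s=0$.

\begin{lemma}\label{cross}
Let $V=D(s^2,\ldots,s^2)$ over $\spec\KK[s]$, with $c\geq2$ entries. Every point of $V$ with $s=0$ is equivalent in $V$ to a point of a $\GA$-orbit on which $s$ is not constant.
\end{lemma}
\begin{proof}
We let $\zeta=\sum_i2^{i-1}z_i$. The fiber $\{s=0\}$ is reduced, and it is the disjoint union of the affine spaces $\Gamma_m=\{s=0,\ \zeta=m\}$, $0\leq m<2^c$. Near $\Gamma_m$, the functions $z_1,\ldots,z_c$ are congruent modulo $s^2$ to the binary digits of $m$, and $\zeta\equiv m\pmod{s^2}$. The involutions $z_i\mapsto1-z_i$ preserve $s$ and generate a group permuting the $\Gamma_m$ transitively. The actions of $\partial_1,\ldots,\partial_c$ together are transitive on each $\Gamma_m$. So it suffices to find one orbit that meets $\Gamma_0$ and on which $s$ is not constant.

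By Section \ref{dan}, the open set $V'=V\setminus\bigcup_{m\neq0}\Gamma_m$ is the affine space with coordinates $s$ and $w_i=z_i/s^2$. We let $\omega=\zeta/s^2=\sum_i2^{i-1}w_i$. We choose polynomials $\alpha$ and $\beta$ in one variable such that, for $0\leq m<2^c$,
$$\alpha(m)=\begin{cases}0&\mbox{if $m$ is even,}\\ 1&\mbox{if $m$ is odd,}\end{cases}\qquad\quad
\beta(m)=\begin{cases}1&\mbox{if } m=0,\\ 0&\mbox{if } m\neq0,\end{cases}$$
and we define
$$\tau=\frac{z_1-\alpha(\zeta)}{s^2}\,,\qquad\theta=\tau+\omega\,\frac{1-\beta(\zeta)^2}{s}\,,\qquad h=\omega-s\theta=\omega\beta(\zeta)^2-s\tau\,.$$
Both $\alpha(\zeta)$ and $1-\beta(\zeta)^2$ are divisible by $\zeta=s^2\omega$ in $\KK[s,\omega]$. Hence $\theta\in w_1+\KK[s,\omega]$, and
\begin{align*}
\OO(V')&=\KK[s,\omega,w_1,w_3,\ldots,w_c]\\
&=\KK[s,\omega,\theta,w_3,\ldots,w_c]=\KK[s,h,\theta,w_3,\ldots,w_c]\,.
\end{align*}

Let $m\neq0$. Along $\Gamma_m$ the function $\tau$ is regular, $\omega$ has a pole of order $2$, and $\beta(\zeta)^2$ vanishes to order at least $4$. So $h$ is regular on $V$ and vanishes on $V\setminus V'$. This yields
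$$V_h=\spec\KK[s,h^{\pm1},\theta,w_3,\ldots,w_c]\,.$$
The translations of $s$ in these coordinates define a $\GA$-action on $V_h$ all of whose orbits meet $\Gamma_0$. We conclude by Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
Besides $\partial_1$ and $\partial_2$, the variety $D(s^2,s^2a)$ carries the LND
$$\partial'=s^2y_2\frac{\partial}{\partial z_2}+(2z_2-1)\frac{\partial}{\partial a}\,.$$
All three kill $s$. We let $G$ be the group generated by the three $\GA$-actions. On the fiber $s=0$ the derivation $\partial'$ restricts to $\pm\partial/\partial a$, so $G$ takes any point of this fiber to a point with $a\neq0$.

We claim that $G$ is transitive on the fiber $s=\lambda$ for $\lambda\neq0$. This fiber is the product of a line, on which $\partial_1$ is transitive, and the surface $\{\lambda^2ay_2=z_2(z_2-1)\}$. On the surface, $\partial'$ moves any point with $a=0$ to a point with $a\neq0$. The curves $a=\mathrm{const}\neq0$ are orbits of $\partial_2$, and they all meet the line $\{y_2=z_2=0\}$, which is an orbit of $\partial'$. This proves the claim.

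For $2\leq i\leq c$, the variety $W$ is the fiber product over $\spec\KK[s]$ of $D(s^2,s^2a_i^2)$ and the variety given by the remaining equations. By Lemma \ref{iso}, $G$ acts on the first factor. It thus gives a subgroup $G_i\subseteq\SAut(W)$ that preserves $s$ and the coordinates $a_l,y_l,z_l$ for $l\neq1,i$. Applying $G_2,\ldots,G_c$ in turn, we see that each fiber $s=\lambda\neq0$ of $W$ consists of equivalent points, and that every point with $s=0$ is equivalent to one with $s=0$ and $a_2\cdots a_c\neq0$.

Replacing $y_i$ by $a_i^2y_i$ identifies $W_{a_2\cdots a_c}$ with $\GM^{c-1}\times V$, where $V$ is as in Lemma \ref{cross}. By Lemmas \ref{cross} and \ref{local}, every point of $W$ with $s=0$ is then equivalent to a point of a $\GA$-orbit on which $s$ is not constant. Such an orbit meets every fiber of $s$. Hence all points of $W$ are equivalent.
\end{proof}

\section{Orbits of the special automorphism group}

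We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
Let $c\geq2$ and $n\geq2c+1$. There exist a smooth rational affine variety $X$ of dimension $n$ and a non-empty smooth closed subset $N\subseteq X$ of pure codimension $c$ such that
\begin{enumerate}[(i)]
\item $\SAut(X)$ fixes every point of $N$, and
\item $\SAut(X)$ acts infinitely transitively on $X\setminus N$.
\end{enumerate}
In particular, $X$ is flexible in codimension $c-1$, but $X$ is not flexible and $\Aut(X)$ is not transitive on $X$.
\end{theorem}
\begin{proof}
We choose $r_1,\ldots,r_c\geq2$ with sum $n-1$, and we let $X$ and $N$ be as in Definition \ref{defX}. They have the stated geometric properties by Lemma \ref{smooth}, and $(i)$ holds by Corollary \ref{fixed}.

By Theorem \ref{W} and Lemmas \ref{charts} and \ref{local}, any two points in the same fiber of $X_{\jj,l}\to\TT_{\jj,l}$ are equivalent in $X$. Each such fiber meets $X^\circ$, so every point of $X\setminus N$ is equivalent to a point of $X^\circ=\TT\times\AF^c$. Moreover, two points of $X^\circ$ are equivalent whenever their components in $\TT$ differ by an element of the kernel of one of the homomorphisms $\TT\to\TT_{\jj,l}$.

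We claim that these kernels generate $\TT$. Their product is a closed subgroup, and the characters trivial on it are those in $\bigcap_{\jj,l}\Lambda_{\jj,l}$. If $t^{-m}\prod u_{ij}^{m_{ij}}$ belongs to $\Lambda_{\jj,l}$, then
$$m_{lj_l}=m\qquad\mbox{and}\qquad m_{ij_i}=0\quad\mbox{for } i\neq l\,.$$
Assume that this holds for all $\jj$ and $l$. Since $c\geq2$, the second condition shows that all $m_{ij}$ vanish. The first then gives $m=0$, which proves the claim.

Hence all points of $X\setminus N$ are equivalent. In view of $(i)$, the set $X\setminus N$ is an open orbit of $\SAut(X)$. By Theorem \ref{inf}, assertion $(ii)$ holds and $N$ is the set of non-flexible points. This set is preserved by $\Aut(X)$.
\end{proof}

\begin{example}
Let $r_1=\cdots=r_c=2$, so that $n=2c+1$. By \eqref{Zj}, the non-flexible locus $N$ is a disjoint union of $4^c$ copies of $\AF^{c+1}$. The smallest case is a smooth affine fivefold that is flexible exactly outside sixteen disjoint copies of $\AF^3$.
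\end{example}

Although it is infinitely transitive on an open set, the group $\SAut(X)$ is far from being simple.

\begin{corollary}
For the varieties $X$ of Definition \ref{defX}, the group $\SAut(X)$ is residually nilpotent.
\end{corollary}
\begin{proof}
We regard $\SAut(X)$ as a group of automorphisms of $A$. By Corollary \ref{fixed} it preserves every $A_{\geq d}$. For $m\geq1$ we let $G^{(m)}$ be the subgroup of those $g\in\SAut(X)$ with $(g-1)A_{\geq d}\subseteq A_{\geq d+m}$ for all $d$. The same corollary gives $G^{(2)}=\SAut(X)$. The identity
$$ghg^{-1}h^{-1}-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}$$
shows that $[G^{(m)},G^{(m')}]\subseteq G^{(m+m')}$. Since $\bigcap_dA_{\geq d}=0$, the intersection of all the $G^{(m)}$ is trivial.
\end{proof}

\begin{remark}
Our construction gives $\dim N\geq c+1$. It does not decide whether a smooth affine variety of dimension at least $3$ can have a finite non-empty set of non-flexible points, as Kovalenko's surfaces do.
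\end{remark}

\end{document}
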